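\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem,cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Gabor frame set of B-splines of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
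\maketitle

\begin{abstract}
The frame set conjecture for B-splines predicts that $\cG(B_n,a,b)$ is a frame exactly when $ab<1$, $a<n$ and $b\notin\{2,3,\dots\}$. It is known to fail for every order $n\ge2$. We prove that on each hyperbola $ab=\alpha$ with $\alpha$ irrational, the conjecture holds for all but finitely many orders. We also show that the frame sets of $B_n$ exhaust the conjectured region up to a closed countable set: every compact subset that avoids this set consists of frame parameters once $n$ is large.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For $g\in L^2(\R)$ and $a,b>0$, the Gabor system
\[
 \cG(g,a,b)=\{\e^{2\pi i bj\,\cdot}\,g(\cdot-ak)\}_{j,k\in\Z}
\]
is called a frame if $\sum_{h\in\cG(g,a,b)}|\langle f,h\rangle|^2$ is comparable to $\|f\|^2$ on $L^2(\R)$. The pairs $(a,b)$ with this property form the frame set of $g$. Our windows are the centered B-splines $B_1=\chi_{[-1/2,1/2)}$ and $B_{n+1}=B_n*B_1$. To find their frame sets for $n\ge2$ is a long-standing problem \cite{Chr,GrMystery}.

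Three conditions are necessary: $ab<1$, $a<n$, and, by a result of Del Prete \cite{DP}, $b\notin\{2,3,\dots\}$. Gr\"ochenig \cite{GrMystery} conjectured that they are sufficient. Lemvig and Nielsen \cite{LN} refuted this for every order, and further obstructions were found by Gr\"ochenig \cite{GrPU} and Lemvig \cite{Lem}. Sufficient conditions are known in several regions, see, e.g., \cite{CKK15,KS}. Recently, Hasannasab and Lemvig \cite{HL} and Stangl and Frederick \cite{SF} determined the frame set of $B_2$ along the hyperbolas $ab=1/q$, and \cite{HL} also treats all orders on these hyperbolas when $b\le1$. Both papers work with the zeros of the Zak transform, which ties them to rational $ab$.

The obstructions in \cite{LN,GrPU,Lem} have two features in common. They lie on hyperbolas with rational $ab$, and they consist of segments that shrink to points as $n\to\infty$. It is natural to ask whether every obstruction behaves in this way. The answer is not obvious, since for $B_1$ there are non-trivial obstructions with irrational $ab$ \cite{DS}.

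This paper contains two main results. The first, Theorem~\ref{thm:limit}, concerns the region
\[
 \Omega=\{(a,b)\in(0,\infty)^2: ab<1,\ b\notin\{2,3,\dots\}\}.
\]
We show that there is a countable, relatively closed set $\cE\subset\Omega$ such that each compact subset of $\Omega\setminus\cE$ lies in the frame set of $B_n$ for all large $n$. The points of $\cE$ satisfy $ab\in\Q$, $ab>1/2$ and $b>2$. By \cite{GrPU}, an infinite exceptional set cannot be avoided. The second result, Theorem~\ref{thm:hyperbola}, determines the frame set along entire hyperbolas. For every irrational $\alpha\in(0,1)$ there is $n_0(\alpha)$ such that, for $n\ge n_0(\alpha)$ and $ab=\alpha$,
\[
 \cG(B_n,a,b)\text{ is a frame}\quad\Longleftrightarrow\quad a<n\ \text{ and }\ b\notin\{2,3,\dots\}.
\]
The thresholds for $n$ come from compactness and are not effective. We do not decide whether $n_0(\alpha)=2$ is admissible.

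The closest earlier result on large orders is due to Christensen, Kim and Kim \cite{CKK17}. They show that a rescaled B-spline inherits the frame property from the Gaussian. In our variables this is the regime $b\asymp n^{-1/2}$. For fixed $(a,b)$ the Gaussian approximation is too coarse, as it misses the side lobes and zeros of $\widehat{B_n}$ that cause the known obstructions. Irrational densities were treated by Belov, Kulikov and Lyubarskii \cite{BKL} for rational windows, and by Belov and Kulikov \cite{BK} for certain compactly supported windows. Like them, we exploit the irrational rotation behind the Ron--Shen matrix.

Our main step is to take $n$-th roots in the Ron--Shen equations for $\widehat{B_n}$. In the limit, a vanishing sum becomes a maximum that is attained twice. This is the usual notion of tropical linear dependence \cite{DSS}. The ties form a graph, the inequality $ab<1$ forces this graph to contain cycles, and each cycle gives a multiplicative relation between values of the sinc function. We show that such relations are rare. Limits of translates are used in the spirit of \cite{GOR,dDP}.

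Section~\ref{sec:prelim} collects elementary tools, and Section~\ref{sec:limit} introduces the limiting problem. It is analyzed for irrational $ab$ in Section~\ref{sec:irrational} and for rational $ab$ in Section~\ref{sec:rational}. Section~\ref{sec:ends} handles the parts of an irrational hyperbola that leave every compact subset of $\Omega$. The two theorems are deduced in Section~\ref{sec:frames}.

\section{Preliminaries}
\label{sec:prelim}

We write $\sinc x=\sin(\pi x)/(\pi x)$ and $s(x)=|\sinc x|$. All systems below have an upper frame bound. The optimal lower frame bound of $\cG(B_n,a,b)$ is denoted by $A_n(a,b)$; it is zero if the system is not a frame. Since $\widehat{B_n}=\sinc^n$, it is also the optimal lower bound of $\cG(\sinc^n,b,a)$. Recall that $B_n$ is an even, log-concave probability density with variance $n/12$.

\subsection{Ron--Shen matrices}

Let $g$ be real, continuous and $O(|x|^{-2})$, and let $0<\beta<\gamma$. Put
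\[
 M(\xi)=\bigl(g(\xi+l\gamma-k\beta)\bigr)_{k,l\in\Z}.
\]
We call $k$ a \emph{row} and $l$ a \emph{column}. Parseval's identity gives the fiberization \cite{RS}
\begin{equation}\label{eq:RS}
 \sum_{h\in\cG(g,\beta,1/\gamma)}|\langle f,h\rangle|^2
 =\gamma\int_0^\gamma\bigl\|M(\xi)\,(f(\xi+l\gamma))_l\bigr\|_2^2\,d\xi .
\end{equation}

\begin{lemma}\label{lem:localize}
Let $\eta>0$, and suppose that the optimal lower bound of $\cG(g,\beta,1/\gamma)$ is less than $\gamma\eta^2$. Then there are $\xi\in[0,\beta)$ and a sequence $d$ such that
\[
 d_0=1,\qquad |d_l|\le3(1+|l|),\qquad |(M(\xi)d)_k|\le3\eta(1+|k|)\qquad(k,l\in\Z).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:RS} there are $\xi$ and $0\ne u\in\ell^2$ such that $w=M(\xi)u$ satisfies $\|w\|_2\le\eta\|u\|_2$. Define $k(l)$ by $\xi+l\gamma-k(l)\beta\in[0,\beta)$. The map $l\mapsto k(l)$ is injective, so
\[
 \sum_l\sum_j\frac{|u_{l+j}|^2+\eta^{-2}|w_{k(l)+j}|^2}{(1+|j|)^2}<9\sum_l|u_l|^2 .
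\]
For some $l$ the inner sum is less than $9|u_l|^2$. Take $d_j=u_{l+j}/u_l$ and replace $\xi$ by $\xi+l\gamma-k(l)\beta$.
\end{proof}

\subsection{Two properties of the sinc function}

A \emph{sine product} is a non-zero constant times a finite product of integer powers of functions $t\mapsto\sin(\lambda t+\mu)$, none of which vanishes identically.

\begin{lemma}\label{lem:nonconstant}
A sine product that is a rational function is constant. In particular, let
\begin{equation}\label{eq:G}
 G(t)=\prod_{j=1}^r\sinc(t+\gamma_j)^{2\eps_j},
\end{equation}
where $r\ge1$, $\eps_j=\pm1$, and the real numbers $\gamma_j$ are distinct. Then $GT$ is a non-constant meromorphic function for every sine product $T$.
\end{lemma}

\begin{proof}
A sine product is a quotient $S_1/S_2$ of non-zero linear combinations of exponentials. Distinct exponentials are linearly independent over $\CC(t)$. Hence $S_1=QS_2$ with $Q$ rational forces $Q$ to be constant. For the second assertion, $GT$ is a sine product divided by the non-constant function $\prod_j(t+\gamma_j)^{2\eps_j}$.
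\end{proof}

\begin{lemma}\label{lem:max}
Let $\beta>0$ with $\beta\notin\{2,3,\dots\}$, and let $y$ maximize $s$ on a coset of $\beta\Z$. Then $s(y)>0$ and $|y|<\beta$. If $\beta<2$, then $|y|\le\beta/2$.
\end{lemma}

\begin{proof}
This is clear if the coset contains $0$ or if $\beta=1$. Otherwise write the coset as $y_k=y_0+k\beta$ with $y_0<0<y_1$. Then $S=\max\{s(y_0),s(y_1)\}>0$, and
\[
 \sin\pi y_k=\frac{\sin k\pi\beta}{\sin\pi\beta}\sin\pi y_1-\frac{\sin(k-1)\pi\beta}{\sin\pi\beta}\sin\pi y_0 .
\]
For $k\ge2$ this gives $|\sin\pi y_k|<\pi S\,(ky_1+(k-1)|y_0|)=\pi Sy_k$. The case $k\le-1$ is symmetric, so $y\in\{y_0,y_1\}$.

For $\beta<2$ it remains to see that $s(u)>s(v)$ when $0<u<v$ and $u+v=\beta$. If $v\le1$, use that $s$ decreases on $[0,1]$. If $v>1$ and $u\le1/2$, then $s(u)\ge2/\pi>s(v)$. If $v>1$ and $u>1/2$, then $0<v-1<1-u<1/2$, so $|\sin\pi v|<\sin\pi u$.
\end{proof}

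\section{The limit $n\to\infty$}
\label{sec:limit}

Let $\cE$ be the set of $(a,b)\in\Omega$ for which there are $n_i\to\infty$ and $(a_i,b_i)\to(a,b)$ with
\begin{equation}\label{eq:E}
 A_{n_i}(a_i,b_i)^{1/n_i}\longrightarrow0 .
\end{equation}
In Sections~\ref{sec:limit}--\ref{sec:rational} we fix $(a,b)\in\Omega$ and use the notation
\[
 c=1/a,\qquad \alpha=ab=b/c<1,\qquad x_{kl}=\xi+lc-kb .
\]
We think of row $k$ as sitting at $kb$, and of column $l$ as sitting at $\xi+lc$.

A bounded, non-zero sequence $m\colon\Z\to[0,\infty)$ is \emph{balanced at $\xi$} if
\begin{equation}\label{eq:balanced}
 m_l\,s(x_{kl})\le\sup_{l'\ne l}m_{l'}\,s(x_{kl'})\qquad\text{for all }k,l\in\Z .
\end{equation}
Equivalently, every maximum
\[
 \rho_k=\max_l m_l\,s(x_{kl})
\]
is attained at least twice. Row $k$ is \emph{active} if $\rho_k>0$. The translate $(m_{l+l_0})_l$ is balanced at each point of $\xi+l_0c+b\Z$.

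\begin{lemma}\label{lem:roots}
Let $(a,b)\in\cE$. There are $n_i\to\infty$, points $(b_i,c_i,\xi_i)\to(b,c,\xi)$ with $\xi\in[0,b]$, and sequences $d^{(i)}$ with the following properties. The limits $m_l=\lim_i|d^{(i)}_l|^{1/n_i}$ exist, and $m_l\le m_0=1$. Moreover, with $F^{(i)}_{kl}=\sinc^{n_i}(\xi_i+lc_i-kb_i)$,
\begin{equation}\label{eq:roots}
 \limsup_{i}\Bigl|\sum_{l\in S}F^{(i)}_{kl}d^{(i)}_l\Bigr|^{1/n_i}\le\sup_{l\notin S}m_l\,s(x_{kl})
\end{equation}
for every $k$ and every finite set $S$. In particular, $m$ is balanced at $\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:E}, Lemma~\ref{lem:localize} applies to $\cG(\sinc^{n_i},b_i,a_i)$ with numbers $\eta_i$ such that $\eta_i^{1/n_i}\to0$. This gives $\xi_i$ and $d^{(i)}$. Put $c_i=1/a_i$, and pass to a subsequence along which all the limits exist.

Fix $k$. The $n_i$-th root of the modulus of the sum over all $l$ tends to zero. For large $L$ and $i$, the terms with $|l|>L$ contribute at most
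\[
 \sum_{|l|>L}3(1+|l|)(c|l|)^{-n_i}\le C(cL)^{3-n_i}.
\]
Thus the left side of \eqref{eq:roots} is at most the maximum of the right side and $1/(cL)$. Let $L\to\infty$. The choice $S=\{l\}$ gives \eqref{eq:balanced}.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $m^{(i)}$ be balanced at $\xi_i$, where $\xi_i\to\xi$. Suppose that $m^{(i)}_0=1$ and $m^{(i)}_l\le C+\eta_i|l|$ with $\eta_i\to0$. Then a subsequence converges pointwise to a sequence $m$ that is balanced at $\xi$. If row $k$ is active for $m$, then eventually it is active for $m^{(i)}$, and its maximizing columns for $m^{(i)}$ are maximizing for $m$.
\end{lemma}

\begin{proof}
Choose a pointwise convergent subsequence. Its limit satisfies $m_0=1$ and $m_l\le C$. For fixed $k$,
\[
 \limsup_i\,\sup_{|l|>L}m^{(i)}_l\,s(\xi_i+lc-kb)=O(1/L).
\]
Both assertions therefore reduce to limits of finitely many terms.
\end{proof}

\begin{proposition}\label{prop:location}
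If a balanced sequence exists, then $b>2$ and $ab>1/2$.
\end{proposition}

\begin{proof}
The function $N(x)=\max_ks(x-kb)$ is continuous, $b$-periodic and positive. Applying Lemma~\ref{lem:compact} to suitable translates, we may assume that $m_lN(\xi+lc)$ is largest at $l=0$. Choose $k$ with $s(x_{k0})=N(\xi)$. Then $\rho_k=m_0N(\xi)$, and a second maximizing column $l\ne0$ must satisfy $s(x_{kl})=N(\xi+lc)$. Lemma~\ref{lem:max} gives $c\le|x_{kl}-x_{k0}|<2b$. If $b<2$, it even gives $c\le b$, which is false.
\end{proof}

\section{Balanced sequences for irrational $ab$}
\label{sec:irrational}

In this section $\alpha$ is irrational, so the numbers $lc-kb$ are pairwise distinct. We assume that $m$ is balanced at $\xi$, with $m_l\le1$, and work towards a contradiction.

By Proposition~\ref{prop:location}, $b\notin\Z$. Hence some row is active, and $m$ has at least two non-zero entries. For each $\eta>0$ there is $\tau>0$ such that
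\begin{equation}\label{eq:good}
 \rho_k\ge\tau/k\qquad\text{for all $k\ge1$ outside a set of upper density less than $\eta$.}
\end{equation}
Indeed, if $b$ is irrational, take one column $l$ with $m_l>0$ and use the equidistribution of $x_{kl}$ modulo $1$. If $b$ is rational, then $c$ is irrational. For two columns $l\ne l'$ in the support of $m$, the number $\max\{|\sin\pi x_{kl}|,|\sin\pi x_{kl'}|\}$ is then bounded below.

A \emph{graph of $m$} is a bipartite graph obtained by joining each active row to two of its maximizing columns. On an edge we have $s(x_{kl})=\rho_k/m_l>0$. Therefore
\begin{equation}\label{eq:cycle}
 \prod s(x_{kl})^{\pm1}=1
\end{equation}
along every cycle, where the signs alternate.

\begin{lemma}\label{lem:cycle}
Every graph of a balanced sequence contains a cycle.
\end{lemma}

\begin{proof}
It suffices to find a finite set of active rows with fewer neighbors than elements. Fix $\eta>0$ with $\alpha<1-4\eta$, and put $U_\theta=\{\xi+lc:m_l\ge\theta\}$ for $\theta>0$.

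\emph{Case 1: some $U_\theta$ has upper Beurling density $D>0$.}
Choose $L\ge\max\{1/(\eta D),2b/\eta\}$ such that every half-open interval of length $L$ contains at most $(1+\eta)DL$ points of $U_\theta$. For large $N$, take an interval of length $NL$ with at least $(1-\eta)DNL$ points of $U_\theta$, and cut it into $N$ blocks of length $L$. If $N'$ blocks contain two or more points, then
\[
 (1-\eta)DNL\le N+(1+\eta)DLN',
\]
so $N'\ge(1-3\eta)N$.

One of $b$ and $c$ is irrational. Hence, for two rows and two columns in a common block, at least one of the four values $s(x_{kl})$ exceeds a positive constant that depends only on $L$, $b$ and $c$. In each of the $N'$ blocks, all rows except at most one therefore satisfy $\rho_k\ge\theta'$, with $\theta'>0$ independent of $N$. This gives at least $N'(L/b-2)\ge(1-4\eta)NL/b$ rows. Their edges satisfy $|x_{kl}|\le1/\theta'$, so they have at most $\alpha NL/b+O(1)$ neighbors.

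\emph{Case 2: every $U_\theta$ has upper Beurling density zero.}
For large $N$, at least $(1-\eta)N$ rows $k\in[1,N]$ satisfy \eqref{eq:good}. On their edges $m_l\ge\tau|x_{kl}|/N$. Thus $|x_{kl}|\le N/\tau$, and either $|x_{kl}|\le\eta cN$ or $m_l\ge\eta c\tau$. The number of neighbors is at most $(\alpha+2\eta)N+o(N)$.
\end{proof}

A cycle pins down $\xi$. This rigidity yields decay.

\begin{lemma}\label{lem:decay}
We have $m_l=O(1/|l|)$.
\end{lemma}

\begin{proof}
Otherwise there are $j_i$ with $D_i=(|j_i|m_{j_i})^{1/2}\to\infty$. Let $l_i$ maximize $m_l/(D_i+|l-j_i|)$. The maximum is at least $D_i/|j_i|$, whereas a fixed $l$ gives $O(1/|j_i|)$. We may therefore assume that the $l_i$ are distinct. By maximality,
\[
 m^{(i)}_l:=m_{l_i+l}/m_{l_i}\le1+|l|/D_i .
\]
The sequence $m^{(i)}$ is balanced at the point $\xi_i\in[0,b)$ with $\xi_i\equiv\xi+l_ic\pmod b$. These points are distinct. By Lemma~\ref{lem:compact}, we may assume that $\xi_i$ converges and that $m^{(i)}$ converges to a balanced sequence $m^*$.

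Choose a graph of each $m^{(i)}$. After passing to a diagonal subsequence, the two edges at any row that is active for $m^*$ are eventually independent of $i$. They form a graph of $m^*$, which has a cycle by Lemma~\ref{lem:cycle}. The same cycle lies in the graph of $m^{(i)}$ for all large $i$. By \eqref{eq:cycle}, a fixed function of the form \eqref{eq:G} satisfies $G(\xi_i)=1$ at infinitely many points of $[0,b)$. This contradicts Lemma~\ref{lem:nonconstant}.
\end{proof}

\begin{proposition}\label{prop:irrational}
If $ab$ is irrational, there is no balanced sequence.
\end{proposition}

\begin{proof}
Fix a graph of $m$ and a number $\eta>0$ with $\alpha<1-2\eta$. Call $k\ge1$ \emph{good} if it satisfies \eqref{eq:good}. By Lemma~\ref{lem:decay}, an edge at a good row satisfies
\[
 (1+|l|)\,|x_{kl}|\le Ck\,|\sin\pi x_{kl}|\le C'\bigl(1+|l|+|x_{kl}|\bigr).
\]
So there is $R$ such that each of these edges is either \emph{short}, meaning $|x_{kl}|\le R$, or \emph{long}, meaning $|l|\le R$. For large $k$ the two cases exclude each other, and $|\sin\pi x_{kl}|$ is bounded below on long edges.

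The good rows among $L$ consecutive rows have at most $\alpha L+2R/c+2R+2$ neighbors. Fix $L$ so that this is less than $(1-2\eta)L$, and cut the positive integers into blocks of length $L$. A set of blocks of lower density at least $1/2$ contain $(1-2\eta)L$ or more good rows. In each of these blocks, the edges at the good rows contain a cycle.

Let $k$ be the first row of such a block. Put $z_k=\xi-kb$, and let $y_k\in[0,c)$ be congruent to $z_k$ modulo $c$. The numbers $x_{k'l}$ on the cycle have the form $y_k+\gamma$ for short edges and $z_k+\gamma$ for long edges, where $\gamma$ lies in a fixed finite set. Hence one pattern occurs for all $k$ in a set $K$ of positive upper density. Squaring \eqref{eq:cycle} gives
\begin{equation}\label{eq:GTQ}
 G(y_k)\,T(z_k)=Q(z_k),\qquad k\in K .
\end{equation}
Here $G$ comes from the short edges and is either an empty product or of the form \eqref{eq:G}. The long edges give
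\[
 T(z)=\prod_j\sin(\pi(z+\gamma_j'))^{2\eps_j'},\qquad Q(z)=\prod_j(z+\gamma_j')^{2\eps_j'},
\]
with distinct $\gamma_j'$. At a column with $|l|\le R$, the cycle has two long edges of opposite signs. Thus $\sum_j\eps_j'=0$, and $Q(z_k)\to1$.

\emph{Case 1: there are no short edges.} Then $Q$ is non-constant, so $T(z_k)$ takes infinitely many values on $K$. Hence the $1$-periodic function $T$ is non-constant and $b$ is irrational. Since $T(z_k)\to1$ along $K$, these $z_k$ accumulate modulo $1$ only on a finite set. This contradicts equidistribution.

\emph{Case 2: there is a short edge.} The points $(y_k,z_k)$, $k\ge1$, are equidistributed in a coset of a closed subgroup of $(\R/c\Z)\times(\R/\Z)$. The closed set $Z$ of their limit points along $K$ therefore has positive Haar measure in this coset. The subgroup projects onto the first factor, so it contains a one-parameter group $t\mapsto(t,\lambda t)$. By Fubini's theorem, there is $z$ such that $(y,z+\lambda y)\in Z$ for uncountably many $y\in(0,c)$. At these points no factor of $T$ vanishes, and \eqref{eq:GTQ} gives $G(y)T(z+\lambda y)=1$. This contradicts Lemma~\ref{lem:nonconstant}.
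\end{proof}

\section{Balanced sequences for rational $ab$}
\label{sec:rational}

For rational $ab$, the numbers $x_{kl}$ lie in an arithmetic progression $\xi+h\Z$. Let $\eps\ne0$ be a finitely supported integer sequence with $\sum_j\eps_j=0$. We say that $(\xi,h)\in\R\times(0,\infty)$ \emph{solves} $\eps$ if
\[
 \prod_{j:\,\eps_j\ne0}s(\xi+jh)^{\eps_j}=1
\]
and none of these values of $s$ is zero.

\begin{lemma}\label{lem:relations}
Let $\eps$ and $\eps'$ be sequences as above.
\begin{enumerate}[label=(\roman*)]
\item Fix $\lambda\in\R$. The set of $h$ for which $(\lambda h,h)$ solves $\eps$ is locally finite, unless $2\lambda\in\Z$ and $\eps_{-2\lambda-j}=-\eps_j$ for all $j$.
\item If $\eps$ and $\eps'$ are linearly independent, then their common solutions with $2\xi/h\notin\Z$ form a locally finite subset of $\R\times(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the set is not locally finite, then $\prod_j\sinc((\lambda+j)h)^{2\eps_j}\equiv1$. Group the factors according to $r=|\lambda+j|$. The largest $r>0$ with non-zero total exponent would produce a zero or pole at $h=1/r$. So all these exponents vanish. Together with $\eps\ne0$ and $\sum_j\eps_j=0$, this gives the stated symmetry.

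(ii) The set is semianalytic. If it is not locally finite, it contains an analytic arc \cite{BM}. By (i), $t=\xi/h$ is not constant on this arc. Put $x_j=\xi+jh$. On the arc,
\begin{equation}\label{eq:SR}
 S:=\prod_j\sin(\pi x_j)^{2\eps_j}=\prod_j(t+j)^{2\eps_j},
\end{equation}
and the same holds for $\eps'$ with a function $S'$. By Lemma~\ref{lem:nonconstant}, the arc does not lie on a line.

We use Ax's theorem \cite{Ax}: if analytic germs $f_1,f_2$ in one variable are linearly independent over $\Q$ modulo constants, then $\CC(f_1,f_2,\e^{f_1},\e^{f_2})$ has transcendence degree at least $3$ over $\CC$. With $E_1=\e^{\pi i\xi}$ and $E_2=\e^{\pi ih}$, this applies to the field $\CC(h,t,E_1,E_2)$ of functions on the arc. By \eqref{eq:SR}, $t$ is algebraic over $\CC(E_1,E_2)$. Hence $E_1$ and $E_2$ are algebraically independent on the arc.

On the arc, $S$ and $S'$ are rational in $t$, so they satisfy a non-trivial polynomial equation. As they are rational functions of $E_1$ and $E_2$, the equation holds identically in $(\xi,h)\in\CC^2$. The Jacobian of $(\log S,\log S')$ therefore vanishes:
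\[
 \sum_{r,j}\eps_r\eps_j'\,(j-r)\cot(\pi x_r)\cot(\pi x_j)\equiv0 .
\]
Let $r$ be the largest index with $(\eps_r,\eps'_r)\ne(0,0)$. For irrational $h$, the residue at $\xi=-rh$ gives
\[
 \sum_{j<r}(\eps_r\eps_j'-\eps_j\eps_r')\,(r-j)\cot(\pi(r-j)h)=0 .
\]
The functions $\cot(\pi kh)$, $k\ge1$, are linearly independent, as one sees from their poles at $1/k$. Thus $\eps_r\eps'=\eps_r'\eps$, a contradiction.
\end{proof}

The symmetric solutions in part (i) are not excluded by absolute values. We remove them by keeping track of signs.

\begin{proposition}\label{prop:rational}
Let $p<q$ be coprime positive integers. Each bounded part of the hyperbola $ab=p/q$ contains only finitely many points of $\cE$.
\end{proposition}

\begin{proof}
Let $(a,b)\in\cE$ lie on the hyperbola, so that $b>2$. Put $h=b/p=c/q$ and $\Pi=qb=pc$. We discard a locally finite set of values of $b$ and derive a contradiction for the others. To begin with, discard the values with $\Pi\in\Z$.

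\emph{Step 1: a finite graph.}
Take $\xi$, $d^{(i)}$ and $m$ from Lemma~\ref{lem:roots}. Since $x_{k+q,l+p}=x_{kl}$ and \eqref{eq:balanced} is preserved under suprema, the $p$-periodic sequence
\[
 \bar m_l=\sup_{t\in\Z}m_{l+tp}
\]
is balanced at $\xi$. Join each row to \emph{all} of its maximizing columns for $\bar m$. By Lemma~\ref{lem:max} with $\beta=\Pi$, all rows are active and all edges satisfy $|x_{kl}|<\Pi$.

Let $X$ be the quotient of this graph by $(k,l)\mapsto(k+q,l+p)$. It is a multigraph with $q$ rows and $p$ columns. We orient its edges from rows to columns and label them by the distinct numbers $x_{kl}=\xi+jh$, where $|j|\le pq+p$. If $X$ has $E$ edges and $\kappa$ components, then $E\ge2q$ and
\begin{equation}\label{eq:euler}
 \dim H_1(X;\Q)=E-p-q+\kappa\ge q-p+\kappa\ge2 .
\end{equation}

A simple cycle of $X$ is a sequence $\eps$ with entries $0,\pm1$ and sum zero. As in \eqref{eq:cycle}, it is solved by $(\xi,h)$. For given $p$ and $q$ only finitely many such sequences occur, and $0\le\xi/h\le p$. By \eqref{eq:euler} and Lemma~\ref{lem:relations}, after discarding another locally finite set of $b$, we have $2\xi/h\in\Z$, and the reflection $x\mapsto-x$ of the labels sends every simple cycle to its negative.

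\emph{Step 2: the structure of $X$.}
Write $2\xi=k_0b-l_0c$ with integers $k_0,l_0$. The reflection of the labels is induced by $(k,l)\mapsto(k_0-k,l_0-l)$. On the positions of the vertices it acts as $t\mapsto k_0b-t$, a map with two fixed points on $\R/\Pi\Z$. Two fixed rows require $q$ to be even, and two fixed columns require $p$ to be even. So at most three vertices are fixed.

Let $X'$ be the union of the simple cycles of $X$, and let it have $\kappa'$ components. The reflection maps each component to itself and acts as $-1$ on $H_1(X';\Q)=H_1(X;\Q)$. It fixes no edge of $X'$, since the label $0$ has coefficient zero in every cycle. Comparing the traces on chains and on homology, we find that $X'$ has exactly $\kappa'+\dim H_1(X;\Q)$ fixed vertices.

It follows that $X'$ is connected and has three fixed vertices, and that equality holds throughout \eqref{eq:euler}. Thus $X$ is connected, all $\bar m_l$ are positive, and every row has exactly two edges.

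\emph{Step 3: a closed walk of negative sign.}
Given two fixed vertices, follow a simple path in $X'$ from one to the other and return along its mirror image. This closed walk never turns back at a row. Its lift is displaced by $w\Pi$ for an integer $w$, which is even exactly when the two vertices have the same position modulo $\Pi$.

Two of the three fixed vertices have the same position, and these are a row and a column. They give a walk $W_1$ with $w_1$ even and an odd number of passages through rows. Either of them, together with the third fixed vertex, gives a walk $W_2$ with $w_2$ odd.

Fix any column $l$. Base both walks at its class by means of connecting paths, and form $W_1^{w_2}W_2^{-w_1}$. This walk has displacement zero, so it lifts to a closed walk $W$ through $l$. The walk $W$ passes through rows an odd number of times. Its edge labels can be grouped into pairs $\{x,-x\}$ or $\{x,x\}$, so the product of $\sinc x$ over its edges is positive.

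\emph{Step 4: the contradiction.}
By periodicity there is $\vartheta<1$ such that, in every row, the non-maximal terms $\bar m_js(x_{kj})$ are at most $\vartheta$ times the maximum. Put $u^{(i)}_j=d^{(i)}_j/\bar m_j^{\,n_i}$. If row $k$ is joined to $j$ and $j'$, then \eqref{eq:roots} with $S=\{j,j'\}$ gives
\[
 u^{(i)}_{j'}=\lambda_iu^{(i)}_j+r_i,\qquad
 \lambda_i=-\frac{F^{(i)}_{kj}\,\bar m_j^{\,n_i}}{F^{(i)}_{kj'}\,\bar m_{j'}^{\,n_i}},
\]
where $|\lambda_i|^{1/n_i}\to1$ and $\limsup_i|r_i|^{1/n_i}\le\vartheta$. Going around $W$, we obtain $u_l^{(i)}=\Lambda_iu_l^{(i)}+r_i'$ with $\limsup_i|r'_i|^{1/n_i}\le\vartheta$. By Step~3, $\Lambda_i<0$ for large $i$. Hence $|u^{(i)}_l|\le|r_i'|$, and so $m_l\le\vartheta\bar m_l$. As $l$ was arbitrary, this contradicts the definition of $\bar m$.
\end{proof}

\section{The non-compact parts of an irrational hyperbola}
\label{sec:ends}

Fix an irrational $\alpha\in(0,1)$, and let $ab=\alpha$. The preceding results are uniform only on compact subsets of $\Omega$. They do not cover $b\to\infty$, $b\to0$, or $b$ approaching one of $2,3,\dots$. The first and last of these cases are treated together, in the time domain.

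\subsection{The regime $b\ge1+\alpha$}

Put $\delta=1-\alpha$. Let $n\ge2$, let $b\ge1+\alpha$ be a non-integer, and \emph{assume that $\cG(B_n,a,b)$ is not a frame}. After a dilation and a translation, this means that $\cG(g,\alpha,1)$ is not a frame, where
\[
 g(x)=\sum_{i=0}^n(-1)^i\binom ni(x-ib)_+^{n-1}.
\]
The function $g$ is supported on $[0,nb]$, and $g(y)=g(nb-y)=y^{n-1}$ for $0\le y\le b$.

Let $P_x=(g(x+k\alpha-l))_{k,l}$, and let $K_x$ be its kernel in the space of \emph{all} complex sequences. Put $D=\lceil nb\rceil+1$, so that each row is supported in $D$ consecutive columns. Define the segments $W_ju=(u_{j+1},\dots,u_{j+D})$, and write $W=W_0$. Then $K_{x+\alpha}=K_x$ and $W_jK_x=WK_{x-j}$.

For each column $l$ there is a row with $x+k\alpha-l=y$, and a row with $x+k\alpha-l=nb-y'$, where $y,y'\in[\delta/2,1-\delta/2]$. For $u\in K_x$ these rows give
\begin{equation}\label{eq:recursion}
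 y^{n-1}u_l=-\sum_{r\ge1}g(y+r)u_{l-r},\qquad
 (y')^{n-1}u_l=-\sum_{r\ge1}g(y'+r)u_{l+r}.
\end{equation}
Thus $u$ is determined by any one of its segments.

Let $P^\pm_x(t)$ be the polynomial matrix each of whose entries agrees with the corresponding entry of $P_{x+t}$ for small $\pm t>0$. Let $\cK_x^\pm$ be its kernel over $\CC(t)$, and put
\[
 L_x^\pm=W\cK_x^\pm\cap\CC[t]^D .
\]
The elements of $\cK^\pm_x$ obey recursions like \eqref{eq:recursion}. The factors on the left are $(y+t)^{n-1}$ and $(y'-t)^{n-1}$, and the coefficients on the right are polynomials of degree at most $n-1$.

\begin{lemma}\label{lem:bundle}
The spaces $K_x$ and $\cK^\pm_x$ have a common dimension $d\ge1$. Near any $x_0$, the spaces $WK_x$ have a basis that is continuous in $x$ and rational on each side of $x_0$. There is a non-empty, discrete, $\alpha$-periodic set $\Sigma$ such that $L_x^+=L_x^-$ for $x\notin\Sigma$, and
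\begin{equation}\label{eq:translate}
 L^-_{x+\tau}=\{w(\cdot+\tau):w\in L_x^+\}\qquad\text{whenever $\tau>0$ and }(x,x+\tau)\cap\Sigma=\emptyset .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:localize} with $\eta\to0$, take a pointwise limit, and reverse the signs of the indices. This shows that some $K_x$ is non-zero. By \eqref{eq:recursion}, $|u_l|\le C^{1+|l|}\|Wu\|$ for $u\in K_x$, uniformly in $x$. Hence the sets $\{x:\dim K_x\ge j\}$ are closed. They are invariant under the dense group $\Z+\alpha\Z$, so $\dim K_x$ is a constant $d\ge1$.

Near $x_0$ we may use the same rows in \eqref{eq:recursion} as at $x_0$. These extend any $w\in\CC^D$ to a sequence. Each row of $P_x$ then becomes a linear condition on $w$, with coefficients that are continuous in $x$ and rational in one-sided neighborhoods of $x_0$. Choose $D-d$ conditions that are independent at $x_0$. As the dimension is constant, they define $WK_x$ for all nearby $x$. Cramer's rule gives the required basis.

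The one-sided germs of this basis at $x_0$ satisfy all the conditions, and the chosen conditions remain independent over $\CC(t)$. So these germs form a basis of $W\cK^\pm_{x_0}$. The same holds at all nearby points. The existence of $\Sigma$ now follows from the compactness of $\R/\alpha\Z$.
\end{proof}

The recursions could create poles in $t$. The next lemma shows that they do not. The reason is that forward steps can create poles only at negative $t$, and backward steps only at positive $t$. The averaging argument is analogous to the Thouless formula for Jacobi matrices.

\begin{lemma}\label{lem:nopoles}
The map $T\colon Wu\mapsto W_1u$, $u\in\cK_x^\pm$, restricts to a bijection $L_x^\pm\to L_{x-1}^\pm$ that preserves degrees.
\end{lemma}

\begin{proof}
First let $x,x-1\notin\Sigma$, and omit the signs. The $\CC[t]$-module $L_x$ is free of rank $d$. A basis stays linearly independent when evaluated at any $t_0\in\CC$, because an element of $L_x$ that vanishes at $t_0$ is divisible by $t-t_0$ within $L_x$.

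With respect to bases of $L_x$ and $L_{x-1}$, both $(y+t)^{n-1}T$ and $(y'-t)^{n-1}T^{-1}$ are polynomial matrices, for some $y,y'\in(0,1)$. Hence
\[
 \det T=C\,\frac{(y'-t)^{\mu}}{(y+t)^{\nu}},\qquad C\ne0,\quad\mu,\nu\ge0 .
\]
For real $t$, let $\vol_x(t)>0$ be the square root of the Gram determinant of the basis of $L_x$ at $t$. Put $\psi(x)=(\log\vol_x)'(0)$. This does not depend on the basis. It is $\alpha$-periodic, and by \eqref{eq:translate} it is bounded and piecewise continuous.

Let $\Delta(x)$ be the modulus of the determinant of $WK_x\to WK_{x-1}$, $Wu\mapsto W_1u$, in orthonormal bases. By Lemma~\ref{lem:bundle}, $\Delta$ is positive, $\alpha$-periodic, piecewise $C^1$, and continuous on all of $\R$. For small real $t$, a basis of $L_x$ evaluates to a basis of $WK_{x+t}$. Thus $\Delta(x+t)=|\det T(t)|\vol_{x-1}(t)/\vol_x(t)$, and
\[
 (\log\Delta)'(x)+\psi(x)-\psi(x-1)=-\frac{\mu}{y'}-\frac{\nu}{y}\le0 .
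\]
The left side has mean zero over a period. So $\mu=\nu=0$ for almost every $x$.

For these $x$, the matrix $T^{-1}$ is regular at $-y$ and has constant determinant. Hence $T$ is regular there too, so it is polynomial, and $TL_x=L_{x-1}$. By \eqref{eq:translate}, this passes from nearby points to every $x$ and both signs. Finally, the coefficients of both recursions, after division by the factor on the left, are bounded as $t\to\infty$. So neither $T$ nor $T^{-1}$ raises degrees.
\end{proof}

\begin{lemma}\label{lem:sparse}
There are $x_0,x_1\in\R$ and a non-zero, finitely supported sequence $v$ such that $f=\sum_lv_lg(\cdot-l)$ satisfies
\begin{equation}\label{eq:sparse}
 f(x_1+k\alpha)\ne0\quad\Longrightarrow\quad x_0+k\alpha\in\Z+\{0,b,\dots,nb\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V_x^\pm$ be the complex vector space consisting of zero and the elements of least degree in $L_x^\pm$. This degree and $\dim V_x^\pm$ are piecewise constant by \eqref{eq:translate}, and invariant under $\Z+\alpha\Z$ by Lemma~\ref{lem:nopoles}. Hence they depend neither on $x$ nor on the sign. An element of $V_x^\pm$ that vanishes at $t=0$ is zero, since otherwise it could be divided by $t$.

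Suppose that $V_x^+=V_x^-$ for all $x$. Then the analogue of \eqref{eq:translate} for these spaces holds for all $\tau>0$. For $w\in V_x^+$, the difference $w(\cdot+\alpha)-w$ lies in $V_x^+$ and has lower degree, so it vanishes. Hence all $V_x^\pm$ equal one space $V$ of constant vectors, and $V\subset WK_x$ for every $x$.

Take $0\ne u\in\cK_0^+$ with $Wu\in V$. All segments of $u$ lie in $V$, so $\sum_lu_lg(x-l)=0$ for all $x$. Differentiating $n$ times, we see that the $n$-th difference with step $b$ of the measure $\sum_lu_l\delta_l$ vanishes. Its mass at $l+jb$ is therefore a polynomial in $j\in\Z$. This polynomial has infinitely many zeros, as $b\notin\Z$. So $u=0$, a contradiction.

Thus there are $x_0$ and $u^+\in\cK_{x_0}^+$ with $Wu^+\in V_{x_0}^+\setminus V_{x_0}^-$. The matrices $P^+_{x_0}$ and $P^-_{x_0}$ differ only where $x_0+k\alpha-l\in\{0,b,\dots,nb\}$, which is at most $n+1$ entries. Also $x_0-j\notin\Sigma$ for all large $|j|$. Take $j$ large and negative, and let $u^-\in\cK^-_{x_0}$ satisfy $W_ju^-=W_ju^+$. By Lemma~\ref{lem:nopoles}, $W_iu^\pm\in V^\pm_{x_0-i}$ for all $i$.

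The polynomial sequence $v=u^--u^+$ is non-zero, since $Wu^+\notin V_{x_0}^-$. It vanishes far to the left by the backward recursion. Its value at $t=0$ lies in $K_{x_0}$ and is therefore zero. For large $i$, the segment $W_iv$ lies in $V^+_{x_0-i}=V^-_{x_0-i}$ and vanishes at $t=0$, so $W_iv=0$. Hence $v$ is finitely supported, and
\[
 P^-_{x_0}v=(P^+_{x_0}-P^-_{x_0})u^+ .
\]
Evaluate at a small $t<0$ with $v(t)\ne0$, and put $x_1=x_0+t$.
\end{proof}

Let $\cB_\alpha$ be the set of non-integers $b\ge1+\alpha$ for which there are integers $N\ge1$, $r$ and $\sigma$ with
\[
 Nb=r+\sigma\alpha,\qquad|\sigma|\le1/\delta,\qquad Nb\le2+1/\delta .
\]
This set is finite and does not depend on $n$.

\begin{proposition}\label{prop:largeb}
There is $n_1(\alpha)$ such that $\cG(B_n,\alpha/b,b)$ is a frame for all $n\ge n_1(\alpha)$ and all non-integers $b\ge1+\alpha$ outside $\cB_\alpha$.
\end{proposition}

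\begin{proof}
Put $\kappa=(1+1/\alpha)^{n-1}$. If $\alpha<1/2$, let $n_1=2$. Otherwise choose $n_1\ge2$ so that $(1+1/(\alpha-\delta))^{n-1}\ge6\kappa$ for $n\ge n_1$.

Suppose that the system is not a frame, and take $f$ from Lemma~\ref{lem:sparse}. After an integer shift, $v_0$ is the first non-zero coefficient. The first non-zero sample of $f$ is then at a point $y_0\in(0,\alpha]$. Put $y_j=y_0-j\delta$, so that the following samples are at $j+y_j$. Let $J$ be the least index with $y_J\le0$. Then $J\le1/\delta$.

We claim that $f(j+y_j)\ne0$ for some $1\le j\le J$. Assume not. By log-concavity, $g(y+1)\le\kappa g(y)$ for $y\ge\alpha$. We show inductively that $|v_j|\ge3\kappa|v_{j-1}|$ for $j<J$; this is trivial for $j\le0$. If $1\le j\le J$ and the inequality holds for all smaller indices, then $1+y_j>\alpha$ gives
\begin{equation}\label{eq:dominate}
 \Bigl|\sum_{r\ge0}v_{j-1-r}\,g(1+y_j+r)\Bigr|\ge\tfrac12|v_{j-1}|\,(1+y_j)^{n-1}>0 .
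\end{equation}
For $j<J$ the sum equals $-v_jy_j^{n-1}$, where $0<y_j\le\alpha-\delta$. By the choice of $n_1$, this is the induction step. For $j=J$ the sum equals $f(J+y_J)=0$, contradicting \eqref{eq:dominate}. The claim follows.

So $f$ has two non-zero samples. By \eqref{eq:sparse}, there is a least $N\in\{1,\dots,n\}$ such that $Nb=r+\sigma\alpha$ with $r,\sigma\in\Z$. The indices of any two non-zero samples differ by $\sigma(i-i')/N$, where $0\le i,i'\le n$ and $N$ divides $i-i'$. The claim therefore gives $|\sigma|\le1/\delta$.

There is also a non-zero sample within distance $1$ of the right end of the support of $f$. It is at least $nb-2$ away from $y_0$. Hence $nb-2\le|\sigma|\alpha n/N$, and $Nb\le|\sigma|+2$. Thus $b\in\cB_\alpha$.
\end{proof}

\subsection{The regime $b\to0$}

\begin{proposition}\label{prop:smallb}
Consider a sequence of triples $(n,a,b)$ with $ab=\alpha$, $a<n$, $n\to\infty$ and $b\to0$. Then $\cG(B_n,a,b)$ is a frame for all but finitely many of them.
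\end{proposition}

\begin{proof}
We first record a diagonal dominance criterion. In the setting of \eqref{eq:RS}, put $h=\gamma-\beta$, and suppose that
\begin{equation}\label{eq:dd}
 \sum_{r\ne0}\ \sup_{|x|\ge\beta/2+|r|h}|g(x)|<\min_{|x|\le\beta/2}|g(x)| .
\end{equation}
For each column of $M(\xi)$ select a nearest row. By Schur's test, the resulting square submatrices are uniformly invertible, so $\cG(g,\beta,1/\gamma)$ is a frame.

Next, $(\log\sinc)''\le-\pi^2/3$ on $(-1,1)$, so
\begin{equation}\label{eq:gauss}
 s(u+v)\le s(u)\,\e^{-v^2}\qquad(u,v\ge0,\ u+v\le1).
\end{equation}
It suffices to treat sequences along which $nb^2$ converges in $[0,\infty]$.

\emph{Case 1: $nb^2\to\infty$.} Take $g=\sinc^n$, $\beta=b$ and $\gamma=1/a$. Then $nh^2\to\infty$. By \eqref{eq:gauss} and $s(b/2)\ge2/\pi$, the quotient of the two sides of \eqref{eq:dd} is at most
\[
 \sum_{r\ne0}\Bigl(\e^{-nr^2h^2}+\bigl(2\max\{1,|r|h\}\bigr)^{-n}\Bigr),
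\]
which tends to zero.

\emph{Case 2: $nb^2\to0$.} Take $g=B_n$, $\beta=a$ and $\gamma=1/b$. Then $\sqrt n/h\to0$, and $B_n(a/2)>0$ because $a<n$. Log-concavity gives
\[
 B_n(a/2+|r|h)\le B_n(a/2)\bigl(B_n(h)/B_n(0)\bigr)^{|r|}.
\]
Monotonicity gives $B_n(h)\le1/(2h)$. A probability density bounded by $B_n(0)$ has variance at least $1/(12B_n(0)^2)$, so $B_n(0)\ge n^{-1/2}$. Thus \eqref{eq:dd} holds eventually.

\emph{Case 3: $nb^2\to\kappa\in(0,\infty)$.} Here we follow \cite{CKK17}. The system $\cG(\sinc^n,b,a)$ is a dilate of $\cG(\varphi,1,\alpha)$ with $\varphi(u)=\sinc^n(bu)$. These functions converge locally uniformly to $\e^{-\pi^2\kappa u^2/6}$. They are bounded by $\e^{-nb^2u^2}$ for $|bu|\le1$, and by $(\pi b|u|)^{-n}$ elsewhere. Hence they converge in the Wiener norm $\sum_k\sup_{[k,k+1]}|\cdot|$. The norm of the analysis operator is bounded by a constant times the Wiener norm of the window \cite[Chapter~6]{GrBook}. A Gaussian generates a frame whenever $\alpha<1$ \cite{Lyu,SW}, so $\varphi$ eventually does too.
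\end{proof}

\section{The frame property for large orders}
\label{sec:frames}

Sections~\ref{sec:limit}--\ref{sec:rational} combine to describe the frame set of $B_n$ as $n\to\infty$.

\begin{theorem}\label{thm:limit}
The set $\cE$ defined by \eqref{eq:E} is countable and relatively closed in $\Omega$, and it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $(a,b)\in\cE$ satisfies $ab\in\Q$, $ab>1/2$ and $b>2$. Each bounded part of a hyperbola $ab=\alpha$ contains only finitely many points of $\cE$.
\item For every compact set $K\subset\Omega\setminus\cE$ there are $n_0$ and $\theta>0$ such that $\cG(B_n,a,b)$ is a frame with lower bound $\theta^n$ for all $(a,b)\in K$ and $n\ge n_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:roots} and Propositions~\ref{prop:location}, \ref{prop:irrational} and~\ref{prop:rational}. It implies that $\cE$ is countable. A diagonal argument in \eqref{eq:E} shows that $\cE$ is relatively closed.

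If (ii) fails, there are $n_i\ge i$ and $(a_i,b_i)\in K$ with $A_{n_i}(a_i,b_i)<i^{-n_i}$. A limit point of $(a_i,b_i)$ then lies in $K\cap\cE$, which is empty.
\end{proof}

\begin{remark}
Let $\mu\ge3$, $r\ge2$ and $1\le k\le\mu-2$ be integers with $\gcd(k,r\mu)=1$. Gr\"ochenig \cite{GrPU} showed that $(1/\mu,\mu-k/r)$ lies outside the frame set of $B_n$ for every $n\ge2$; the parametrization is taken from \cite{Lem}. These points belong to $\cE$, and their products $ab$ are dense in $(1/2,1)$ \cite{Lem}. So $\cE$ is infinite, and the bound $ab>1/2$ in Theorem~\ref{thm:limit} is sharp.
\end{remark}

Adding the results of Section~\ref{sec:ends}, we obtain the frame set conjecture on every irrational hyperbola, for all but finitely many orders.

\begin{theorem}\label{thm:hyperbola}
Let $\alpha\in(0,1)$ be irrational. There is $n_0(\alpha)$ such that, for all $n\ge n_0(\alpha)$ and all $a,b>0$ with $ab=\alpha$, the Gabor system $\cG(B_n,a,b)$ is a frame if and only if $a<n$ and $b\notin\{2,3,\dots\}$.
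\end{theorem}

\begin{proof}
If $a\ge n$, the continuous function $\sum_kB_n(\cdot-ka)^2$ has a zero, so the system is not a frame. For $b\in\{2,3,\dots\}$ it is not a frame by \cite{DP}.

Conversely, suppose that there are non-frames $\cG(B_{n_i},a_i,b_i)$ with $n_i\to\infty$, $a_ib_i=\alpha$, $a_i<n_i$ and $b_i\notin\{2,3,\dots\}$. By Proposition~\ref{prop:largeb}, a subsequence of $(b_i)$ converges to some $b\in[0,1+\alpha]\cup\cB_\alpha$. Proposition~\ref{prop:smallb} excludes $b=0$. Hence $(\alpha/b,b)$ lies in $\Omega$, and by \eqref{eq:E} it lies in $\cE$. Since $\alpha$ is irrational, this contradicts Theorem~\ref{thm:limit}.
\end{proof}

\end{document}
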